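\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{pro}[tm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rema}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Critical linear hypergraphs of bounded rank and set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(t)$ be the largest number of edges in a $\tau$-critical linear
$r$-uniform hypergraph with covering number $t$. We show that
$f_r(t)\geq(1-1/r-o(1))t^2$ for every fixed $r\geq3$, and that
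$f_r(t)\leq(1-1/r)t^2$ for all $t\geq 2$ once $r$ exceeds an absolute constant.
This determines $f_r(t)$ asymptotically for all but finitely many $r$. It also
shows that the Erd\H os--Hajnal--Moon bound for graphs fails already for linear
triple systems. We deduce the same asymptotics for cross intersecting set pair
systems in which one family is linear and has bounded rank.
\end{abstract}

\noindent\textit{Key words:} covering number, linear hypergraphs, set pair systems

\section{Introduction}

Let $H$ be a linear $r$-uniform hypergraph, that is, a finite family of
$r$-element sets (edges) any two of which share at most one vertex. Its covering
number $\tau(H)$ is the least size of a set meeting all edges, and $H$ is
\emph{$\tau$-critical} if deleting any edge lowers $\tau(H)$. We are interested
in the largest number $f_r(t)$ of edges of such a hypergraph with $\tau(H)=t$.

Erd\H os, Hajnal and Moon \cite{EHM} proved that $f_2(t)=\binom{t+1}{2}$.
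Without linearity the answer is $\binom{t+r-1}{r}$, by the theorem of
Bollob\'as \cite{Bol}. With linearity there are at most $t^2-t+1$ edges,
whatever their sizes, and the question of the true maximum was raised by
Roudneff and by Aharoni and Ziv (see \cite{Fur}). Sudakov \cite{Sud} showed that
the bound for graphs remains valid when $t\leq5$. F\"uredi \cite{Fur} used
finite affine geometries to show that the maximum is $(1-o(1))t^2$ when the
sizes of the edges are unrestricted. For fixed $r$ this leaves a leading
constant between $1/2$ and $1$ which, as far as we know, has not been determined
for any $r\geq3$.

We determine it for all but finitely many $r$ (see Proposition~\ref{P:general},
Theorem~\ref{T:upper} and Theorem~\ref{T:lower}).

\begin{mainthm}
Let $r\geq3$. Then\\
\textup{(\textbf{i})} $f_r(t)\geq\left(1-\frac1r-o(1)\right)t^2$,\\
\textup{(\textbf{ii})} $f_r(t)\leq\left(1-\frac1r+\frac{20}{r^2}\right)t^2$ for all $t\geq2$,\\
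\textup{(\textbf{iii})} $f_r(t)\leq\left(1-\frac1r\right)t^2$ for all $t\geq2$, provided $r\geq10^8$.
\end{mainthm}

Here and below, $o(1)$ refers to $t\to\infty$ with $r$ fixed. We have not
optimized the threshold in (\textbf{iii}). We expect (\textbf{i}) to be sharp for
every $r$, but for $3\leq r<10^8$ we do not prove this.

The upper bounds hold more generally for cross intersecting set pair systems in
which one family is linear. F\"uredi, Gy\'arf\'as and Kir\'aly \cite{FGK} posed
the problem of the maximum size of such systems, and solved it asymptotically
when the sets of both families obey the same bound on their size.
Theorem~\ref{T:sps} solves it when the linear family has a fixed large rank.

Section~\ref{S:prel} contains the definitions, the two results that we quote,
and some elementary counting. Section~\ref{S:main} proves the upper bounds and
then gives the construction. Set pair systems and a Helly-type consequence are
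the subject of Section~\ref{S:sps}.

\section{Preliminaries}\label{S:prel}

All hypergraphs are finite and have non-empty edges, and $[K]=\{1,\dots,K\}$.
The \emph{rank} of a hypergraph is the largest size of an edge, and a
\emph{cover} is a set of vertices meeting every edge. We write $d_x$ for the
number of edges through a vertex $x$. We write $x\sim y$, and call $x$ and $y$
\emph{adjacent}, if they are distinct and lie in a common edge. In particular,
$x\not\sim x$.

Adding new vertices of degree one to an edge preserves linearity and the
covering number of every subhypergraph. So $f_r(t)$ is also the maximum over
$\tau$-critical linear hypergraphs of rank at most $r$. Adding a disjoint edge
shows that $f_r(t)$ increases with $t$.

Both halves of the proof use the following inequality, which is standard in the
study of blocking sets:
\begin{equation}\label{e:quad}
r(k-1)-k(k-1)=(k-1)(r-k)\geq0\qquad\text{for } 1\leq k\leq r.
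\end{equation}

\begin{ex}\label{ex:pg}
Let $H$ consist of the lines of the projective space $PG(n,q)$, so $r=q+1$. A
hyperplane is a smallest cover \cite{BB}. It meets each line in $1$ or $r$
points, which are the cases of equality in \eqref{e:quad}. If it has $t$ points,
then the number of lines divided by $t^2$ tends to $1-1/r$ as $n\to\infty$. This
explains the constant, but gives no bound on $f_r(t)$, because $H$ need not be
$\tau$-critical. For instance, six lines of the Fano plane still cannot be
covered by two points.
\end{ex}

The construction relies on two known results. The first is Wilson's lemma on
cyclotomic classes.

\begin{pro}[\cite{Wil}]\label{P:wilson}
Fix positive integers $\ell$ and $r$. Let $p\equiv1\pmod\ell$ be a sufficiently
large prime and let $C\subseteq\F_p^*$ be the subgroup of index $\ell$. For any
cosets $C_{ij}$ of $C$, $1\leq i<j\leq r$, there are $a_1,\dots,a_r\in\F_p$ with
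$a_j-a_i\in C_{ij}$ for all $i<j$.
\end{pro}

For $S\subseteq[K]$ put $\mu(S)=3^{K-|S|}/4^K$, and extend $\mu$ additively to
families of subsets. A family is \emph{$s$-intersecting} if any two of its
members, not necessarily distinct, share at least $s$ elements. The \emph{star}
at $j$ is the family of all subsets containing $j$. The second result is a case
of the weighted Erd\H os--Ko--Rado theorem.

\begin{pro}[\cite{Fri}]\label{P:ekr}
A $1$-intersecting family $\cF$ of subsets of $[K]$ has $\mu(\cF)\leq1/4$, with
equality only for stars. A $2$-intersecting family has $\mu(\cF)\leq1/16$.
\end{pro}

The upper bounds need only the following consequence of criticality.

\begin{defi}
A hypergraph is \emph{$t$-separated} if for every edge $e$ there is a set $B_e$
of at most $t-1$ vertices which is disjoint from $e$ and meets all other edges.
\end{defi}

A $\tau$-critical hypergraph with $\tau=t$ is $t$-separated. In a $t$-separated
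hypergraph we may assume $|B_e|=t-1$, after adding isolated vertices. We let
$T_e$ be $B_e$ together with one chosen vertex of $e$, so that $T_e$ is a cover
of size $t$. For a cover $T$ and $x\in T$, let $n_T(x)$ be the number of edges
$g$ with $g\cap T=\{x\}$.

The next lemma collects the counting that we need. Part (\textbf{i}) is known,
see for example \cite{FGK}.

\begin{lm}\label{L:count}
Let $H$ be a $t$-separated linear hypergraph with $m$ edges, and let $T$ be a
cover of size $t$.\\
\textup{(\textbf{i})} Every vertex has $d_x\leq t$, and $m\leq t^2-t+1$.\\
\textup{(\textbf{ii})} If $x\notin T$, then at most $t-d_x$ vertices $y\in T$ satisfy $y\not\sim x$.\\
\textup{(\textbf{iii})} Let $e$ be an edge and $c=|T\cap T_e|$. Then $n_T(x)\leq t-c$ for
$x\in T\setminus T_e$, and $n_T(x)\leq t-c+1$ for $x\in T\cap e$.\\
\textup{(\textbf{iv})} If $L\subseteq T$ and $n_T(x)\leq a$ for all $x\in L$, then at most
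$a|L|+|L|^2/2$ edges $g$ satisfy $g\cap T\subseteq L$.
\end{lm}

\begin{proof}
By linearity, the edges through a vertex $x$ are disjoint apart from $x$.

(\textbf{i}) If $x\in e$, the other edges through $x$ meet $B_e$ in distinct
vertices, so $d_x\leq t$. Every edge other than $e$ meets $B_e$, so
$m-1\leq(t-1)t$.

(\textbf{ii}) The edges through $x$ meet $T$ in distinct vertices.

(\textbf{iii}) If $x\in T\setminus T_e$, the edges counted by $n_T(x)$ meet
$T_e\setminus T$ in distinct vertices. If $x\in T\cap e$, those other than $e$
meet $B_e\setminus T$ in distinct vertices. Both sets have size at most $t-c$.

(\textbf{iv}) Such an edge either is counted by $n_T(x)$ for some $x\in L$, or
is the only edge through some two vertices of $L$.
\end{proof}

\section{The size of critical linear hypergraphs}\label{S:main}

From now on $r\geq3$ and $\omega=1/(r-1)$.

\subsection{Upper bounds}

Throughout this subsection $H$ is a $t$-separated linear hypergraph of rank at
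most $r$ with $m\geq1$ edges, and $t\geq2$. Let $T$ and $T'$ be the covers $T_e$
attached to two independent, uniformly random edges, and put
\[
\gamma=\frac{|T\cap T'|}{t},\qquad u_x=\Pr(x\in T),\qquad u_{xy}=\Pr(x,y\in T).
\]
Sums over pairs of vertices run over ordered pairs, including those with $x=y$.
Thus
\begin{equation}\label{e:moments}
\sum_xu_x^2=t\,\E\gamma,\qquad \sum_{x,y}u_{xy}^2=t^2\,\E\gamma^2,\qquad
\sum_yu_{xy}=t\,u_x.
\end{equation}
The first moment of $\gamma$ already gives a bound for every $r$.

\begin{pro}\label{P:general}
We have $m\leq(1-1/r+20/r^2)\,t^2$.
\end{pro}

\begin{proof}
Write $m=(1-\eps)t^2$. Lemma~\ref{L:count}(\textbf{i}) gives $\eps t\geq1/2$. We
may therefore assume that $r\geq21$ and $0<\eps\leq1/r$.

Every edge $g$ has $\sum_{x\in g}u_x\geq1$, hence $\sum_{x\in g}u_x^2\geq1/r$.
Summing over $g$ and using $d_x\leq t$, we get $\E\gamma\geq(1-\eps)/r$.

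Let $c=\gamma t$. An edge either meets $T\cap T'$, or contains a vertex of
$T\setminus T'$ and a vertex of $T'\setminus T$. So $m\leq ct+(t-c)^2$, that is,
$\gamma(1-\gamma)\leq\eps$. If $\gamma\leq1/2$, this gives $\gamma\leq2\eps$,
and then $\gamma\leq\eps+4\eps^2$.

Now fix $T$ and let $L=\{x\in T: n_T(x)\leq4\eps t\}$. We have
$t^2\geq\sum_{x\in T}d_x\geq2m-\sum_{x\in T}n_T(x)$, so
$\sum_{x\in T}(t-n_T(x))\leq2\eps t^2$. Hence
$|L|\leq2\eps t/(1-4\eps)\leq\frac52\eps t$. If $T'=T_e$ has $\gamma>1/2$, then
$t-c+1\leq2\eps t+1\leq4\eps t$, and so $e\cap T\subseteq L$ by
Lemma~\ref{L:count}(\textbf{iii}). By Lemma~\ref{L:count}(\textbf{iv}) there are
at most $(10+\frac{25}{8})\eps^2t^2\leq14\eps^2m$ such edges $e$.

Altogether $(1-\eps)/r\leq\E\gamma\leq\eps+18\eps^2$, whence
$\eps\geq1/r-19/r^2$.
\end{proof}

In Example~\ref{ex:pg} any two points of a hyperplane are adjacent, and two
hyperplanes have $\gamma$ close to $\omega$. To remove the error term we measure
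every deviation from this picture by one quantity, the density of non-adjacent
pairs inside a cover.

\begin{tm}\label{T:upper}
If $r\geq10^8$, then $m\leq(1-1/r)\,t^2$.
\end{tm}

\begin{proof}
Suppose that $\rho:=rm/t^2-(r-1)$ is positive. Lemma~\ref{L:count}(\textbf{i})
then gives $t>r/2$. For a cover $T$ of size $t$, write $k_g=|g\cap T|$ and
\[
\delta_T=\frac1{t^2}\sum_{x\in T}(t-d_x),\qquad
I_T=\frac1{t^2}\sum_g(k_g-1)(r-k_g),\qquad
\Delta_T=\frac{|\{(x,y)\in T^2: x\not\sim y\}|}{t^2}.
\]
These numbers are non-negative, and $\Delta_T\leq1$. Since
$\sum_gk_g=(1-\delta_T)t^2$ and $\sum_gk_g(k_g-1)=(1-\Delta_T)t^2$, the identity
in \eqref{e:quad} gives
\begin{equation}\label{e:identity}
\Delta_T=r\delta_T+I_T+\rho.
\end{equation}
Let $\Delta=\E\Delta_T$ and $\delta=\E\delta_T$. Then $0<\rho\leq\Delta$ and
$\delta\leq\omega\Delta$, and
\begin{equation}\label{e:means}
\sum_{x\not\sim y}u_{xy}=\Delta t^2,\qquad \sum_xu_x(t-d_x)=\delta t^2.
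\end{equation}
We show in three steps that the first sum is smaller than $\Delta t^2$.

\medskip
\emph{Step (1): the first two moments of $\gamma$.} Fix $T$, and for $x\in T$
put
\[
\xi(x)=t-d_x+\omega\sum_{g\ni x,\ k_g\geq2}(r-k_g)\geq0.
\]
There are $d_x-n_T(x)$ edges through $x$ with $k_g\geq2$. For each of them write
$1=\omega(k_g-1)+\omega(r-k_g)$. As $\sum_{g\ni x}(k_g-1)\leq t$ by linearity,
we obtain
\begin{equation}\label{e:xi}
t-n_T(x)\leq\omega t+\xi(x).
\end{equation}
Moreover, $k\leq2(k-1)$ for $k\geq2$, so \eqref{e:identity} yields
\begin{equation}\label{e:xisum}
\sum_{x\in T}\xi(x)\leq(\delta_T+2\omega I_T)t^2\leq2\omega\Delta_Tt^2.
\end{equation}

Let $T'=T_e$ and $c=\gamma t$. If $\gamma\leq1/2$, then by \eqref{e:xisum} some
$x\in T\setminus T_e$ has $\xi(x)\leq4\omega\Delta_Tt$.
Lemma~\ref{L:count}(\textbf{iii}) and \eqref{e:xi} give
$\gamma\leq\omega(1+4\Delta_T)$, and hence $\gamma^2\leq\omega^2(1+24\Delta_T)$.

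Next let $L=\{x\in T:\xi(x)\geq t/4\}$, so that $|L|\leq8\omega\Delta_Tt$. If
$\gamma>1/2$, the same two facts show that every $x$ in $T\setminus T_e$ or in
$T\cap e$ has $\xi(x)\geq c-1-\omega t\geq t/4$. Thus $t-c\leq|L|$, and
$T\cap e$ consists of vertices $x\in L$ with $n_T(x)\leq|L|+1$. By
Lemma~\ref{L:count}(\textbf{iv}), the number of such edges $e$ is at most
\[
|L|(|L|+1)+\tfrac12|L|^2\leq\tfrac52|L|^2\leq160\,\omega^2\Delta_T^2t^2
\leq200\,\omega^2\Delta_T\,m.
\]
Averaging over $e$ and $T$, we conclude that
\begin{equation}\label{e:gamma}
\E\gamma\leq\omega(1+5\Delta),\qquad \E\gamma^2\leq\omega^2(1+224\Delta).
\end{equation}

\medskip
\emph{Step (2): three estimates.} The number of ordered adjacent pairs is at
most $r(r-1)m\leq\omega^{-2}(1+\Delta)t^2$, and
$\sum_{x\sim y}u_{xy}=(1-\Delta)t^2$. By the Cauchy--Schwarz inequality,
\[
\sum_{x\sim y}u_{xy}^2\geq\omega^2t^2\,\frac{(1-\Delta)^2}{1+\Delta}
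\geq\omega^2t^2(1-3\Delta).
\]
Together with \eqref{e:moments} and \eqref{e:gamma} this gives
\begin{equation}\label{e:A}
\sum_{x\not\sim y}u_{xy}^2\leq227\,\omega^2\Delta t^2.
\end{equation}
Secondly, $\sum d_xu_x^2\leq t^2\E\gamma$, $\sum d_xu_x=(1-\delta)t^2$ and
$\sum d_x\leq rm=(r-1+\rho)t^2$. Therefore
\begin{equation}\label{e:B}
\sum_xd_x(u_x-\omega)^2\leq\omega t^2(5\Delta+2\delta+\omega\rho)
\leq6\,\omega\Delta t^2.
\end{equation}
Thirdly, $u_y-u_{xy}=\Pr(y\in T,\ x\notin T)\geq0$, so
Lemma~\ref{L:count}(\textbf{ii}) gives
$\sum_{y\not\sim x}(u_y-u_{xy})\leq t-d_x$ for each $x$. Multiplying by $u_x$
and using \eqref{e:means}, we get
\begin{equation}\label{e:C}
\sum_{x\not\sim y}u_x(u_y-u_{xy})\leq\omega\Delta t^2.
\end{equation}

\medskip
\emph{Step (3): the contradiction.} Let $\theta=1/200$, and call $x$ \emph{rare}
if $u_x<\theta\omega$. A rare vertex with $d_x\geq t/2$ contributes at least
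$t\omega^2/8$ to \eqref{e:B}, so there are at most $48\Delta t/\omega$ of these.
By \eqref{e:means}, the sum of $u_x$ over the vertices with $d_x<t/2$ is at most
$2\delta t$. Hence
\[
\sum_{x\text{ rare}}u_x\leq(48\theta+2\omega)\Delta t.
\]
We split $\sum_{x\not\sim y}u_{xy}$ into three parts.

The pairs containing a rare vertex contribute at most
$(96\theta+4\omega)\Delta t^2$, by \eqref{e:moments}.

The pairs with $u_{xy}\geq\theta\omega/2$ contribute at most
$(454\omega/\theta)\Delta t^2$, by \eqref{e:A}.

Each remaining pair has $u_x(u_y-u_{xy})\geq\theta^2\omega^2/2$, so by
\eqref{e:C} there are at most $2\Delta t^2/(\theta^2\omega)$ of them. By
\eqref{e:A} and the Cauchy--Schwarz inequality, they contribute at most
$(\sqrt{454\omega}/\theta)\Delta t^2$.

Dividing by $\Delta t^2>0$ and using $r\geq10^8$, we find
\[
1\leq96\theta+\Big(4\omega+\frac{454\omega}{\theta}\Big)
+\frac{\sqrt{454\omega}}{\theta}<0.48+0.01+0.43,
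\]
which is false.
\end{proof}

\subsection{The construction}

We build a hypergraph close to a Steiner system, with a large constant number
$K$ of covers $W_j\cup U_j$. Here $U_j$ is small, and the edges missing $W_j$
correspond to the pairs of vertices of $U_j$. Such an edge is critical for the
same reason as an edge of a complete graph, provided that the hypergraph has no
unexpectedly small cover. Almost every edge will be of this kind for some $j$.

Two of our tools are familiar from hardness of approximation: pairwise
independent distributions with prescribed support \cite{AM}, and weighted
intersecting families as a means of forcing a cover to choose a coordinate
\cite{DS}.

\begin{lm}\label{L:dist}
For every sufficiently small rational $\sigma>0$ there is a probability
distribution $\pi$ on $\{0,1,*\}^r$, invariant under permutations and with
rational values, such that\\
\textup{(\textbf{i})} any two letters are independent, and each letter is $1$ with
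probability $\omega$ and $*$ with probability $\sigma$,\\
\textup{(\textbf{ii})} every word in the support either has a $1$ and at most one $*$,
or has no $1$ and exactly two $*$'s,\\
\textup{(\textbf{iii})} given that the first letter is $1$, there is no other $1$ with
probability at least $1/3$.
\end{lm}

\begin{proof}
Put $R=r(r-1)$. We use the permutations of six words, with the following total
probabilities. Exponents denote repeated letters.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c}
\text{word}&\text{probability}&\text{word}&\text{probability}\\ \hline
1^r&\omega^2-r\sigma^2&{*}{*}\,0^{r-2}&R\sigma^2/2\\
{*}\,1^{r-1}&R\sigma^2/(r-2)&{*}\,1\,0^{r-2}&r\sigma-(r-1)R\sigma^2/(r-2)\\
1\,1\,0^{r-2}&R\sigma^2/2&1\,0^{r-1}&\text{the remainder}
\end{array}
\]
All six are positive for small $\sigma$, and (\textbf{ii}) is clear. Let
$\alpha$ and $\beta$ count the $1$'s and the $*$'s. From the table,
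\[
\E\beta=r\sigma,\quad \E\beta(\beta-1)=R\sigma^2,\quad
\E\alpha\beta=R\sigma\omega,\quad \E\alpha(\alpha-1)=R\omega^2,\quad
\E(\alpha-1)(r-\alpha)=0.
\]
The last two equations give $\E\alpha=1+\omega=r\omega$. By symmetry these
moments determine the joint distribution of two letters, and (\textbf{i})
follows. The probability in (\textbf{iii}) is $\Pr(\alpha=1)/(r\omega)$, which
tends to $1-\omega\geq1/2$ as $\sigma\to0$.
\end{proof}

Fix such a $\sigma$ with $\sigma\leq1/(1000r)$. Then fix integers $K\geq6$ and
$h\geq r$ such that
\begin{equation}\label{e:param}
(1-\sigma^2)^K\leq\sigma,\qquad \eta:=2/h\leq\sigma/4^K.
\end{equation}
We say that a set of objects labelled by words in $\{0,1,*\}^K$ is
\emph{balanced} if the word of a uniformly random object has independent
letters, each equal to $1$ with probability $\omega$ and to $*$ with probability
$\sigma$.

\begin{lm}\label{L:design}
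For all $N$ in an increasing sequence whose consecutive ratios tend to $1$,
there is a linear $r$-uniform hypergraph $G$ on a balanced set $V$ of $N$
vertices with the following properties.\\
\textup{(\textbf{i})} For each edge and each $j\in[K]$, the $j$-th letters of its
vertices form a word in the support of $\pi$.\\
\textup{(\textbf{ii})} For each $v\in V$, at most $\eta N$ vertices $u\in V$ satisfy
$u\not\sim v$.\\
\textup{(\textbf{iii})} If $w$ has $j$-th letter $1$, then at least a third of the edges
through $w$ contain no other vertex with $j$-th letter $1$.
\end{lm}

\begin{proof}
Take a finite balanced set $\Omega$ and let $\Lambda=\Omega\times[h]$, with the
words inherited from $\Omega$. We choose a random $r$-element subset of
$\Lambda$ as follows. Draw an $r\times K$ array whose columns are independent
with distribution $\pi$. For each row, independently pick a uniform element of
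$\Omega$ whose word is that row. Finally attach $r$ distinct, uniformly random
indices from $[h]$.

By Lemma~\ref{L:dist}(\textbf{i}), any two of the chosen elements of $\Omega$
are independent and uniform. So all pairs in $\Lambda$ with distinct indices are
equally likely to lie in the subset. Clearing denominators, we get a multiset
$\cR$ of $r$-element subsets of $\Lambda$, distributed as the random subset, in
which each such pair lies in the same number $\ell$ of members. We treat
repeated members as distinct.

Let $p\equiv1\pmod{2\ell}$ be a large prime and let $C\subseteq\F_p^*$ be the
subgroup of index $\ell$, so that $-1\in C$. For each pair
$\{\lambda,\lambda'\}$ with distinct indices, assign the $\ell$ cosets of $C$
bijectively to the $\ell$ members containing it. By Proposition~\ref{P:wilson},
for each $A\in\cR$ there are $a_\lambda^A\in\F_p$, $\lambda\in A$, such that
every difference $a_\lambda^A-a_{\lambda'}^A$ lies in the assigned coset. Let
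$V=\Lambda\times\F_p$, and let $G$ have the edges
\[
\{(\lambda,\,x+a_\lambda^Ay):\lambda\in A\},\qquad A\in\cR,\quad x\in\F_p,\quad y\in C.
\]

Two vertices $(\lambda,z)$ and $(\lambda',z')$ of an edge have distinct indices
and $z\neq z'$. Conversely, for any such pair the coset of $z-z'$ determines
$A$, and then $y$ and $x$ are determined. So the pair lies in exactly one edge.
Hence $G$ is linear, and each vertex is non-adjacent to at most
$N/h+N/p\leq\eta N$ vertices. Property (\textbf{i}) holds by construction. Each
member containing $\lambda$ gives exactly $|C|$ edges through $(\lambda,z)$, so
(\textbf{iii}) follows from Lemma~\ref{L:dist}(\textbf{iii}) and the
independence of the columns. The claim about $N=|\Lambda|p$ follows from the
prime number theorem for arithmetic progressions.
\end{proof}

Let $N$ be large. We enlarge $G$ to a hypergraph $H$. Put
\[
b=\lceil500r\sigma N/4^K\rceil,\qquad Q=4^Kb\leq N.
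\]
For each non-empty $S\subseteq[K]$ take a set $Y_S$ of $Q\mu(S)=3^{K-|S|}b$ new
vertices, and let $Y$ be the disjoint union of these sets. Let $U_j$ and $V_j$
be the sets of vertices of $V$ with $j$-th letter $*$ and $1$, respectively, and
put
\[
W_j=V_j\cup\bigcup_{S\not\ni j}Y_S.
\]
Thus $|U_j|=\sigma N$, $|V_j|=\omega N$, and $|W_j\cap Y|$ equals
$y_0:=|Y|-Q/4$ for every $j$. We add three kinds of edges.

\begin{itemize}
\item[(A)] For each non-empty $S$, consider the pairs of distinct vertices
$u,v\in V$ that are not adjacent in $G$ and satisfy $\{j:u,v\in U_j\}=S$. They
form a graph of maximum degree at most $\eta N$. As $2\eta N\leq b$, its edges
can be properly coloured with the elements of $Y_S$. For a pair $\{u,v\}$ of
colour $y$, add the edge $\{u,v,y\}$.

\item[(B)] Whenever $S\cap S'=\emptyset$, add all edges $\{y,y'\}$ with
$y\in Y_S$ and $y'\in Y_{S'}$.

\item[(C)] For each unordered pair of distinct sets $S,S'$ with
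$S\cap S'=\{j\}$, and each $w\in V_j$, add one edge $\{w,y,y'\}$ with $y\in Y_S$
and $y'\in Y_{S'}$. Do this so that $H$ is linear, and so that among the edges
for a given pair $S,S'$ each $y\in Y_S$ occurs at most $5N/|Y_S|$ times, and
likewise for $S'$.
\end{itemize}

The edges (A) and (B) preserve linearity, and the edges (C) can be chosen
greedily. Indeed, when we treat $S,S'$ and $w$, at most $\eta N+4^K\leq b/4$
vertices of $Y_S$ are already adjacent to $w$. At most $|Y_S|/4$ vertices of
$Y_S$ have already occurred $4N/|Y_S|$ or more times for this pair. Excluding
these leaves at least $b/2$ candidates in $Y_S$, and similarly in $Y_{S'}$.
Fewer than $N<b^2/4$ pairs in $Y_S\times Y_{S'}$ are adjacent so far, so some
two candidates are not. Each $y\in Y_S$ then occurs at most
$4N/|Y_S|+1\leq5N/|Y_S|$ times.

The edges (B) and (C) meet every $W_j$. An edge (A) belonging to $S$ misses
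$W_j$ exactly when $j\in S$. Together with Lemma~\ref{L:dist}(\textbf{ii}) and
Lemma~\ref{L:design}(\textbf{i}), this shows that for each $j$:
\begin{equation}\label{e:clique}
\begin{gathered}
\text{an edge missing $W_j$ contains exactly two vertices of $U_j$, and}\\
\text{any two vertices of $U_j$ lie in an edge missing $W_j$.}
\end{gathered}
\end{equation}

\begin{pro}\label{P:tau}
The covering number of $H$ equals $t:=|W_j|+|U_j|-1=(\omega+\sigma)N+y_0-1$.
\end{pro}

\begin{proof}
By \eqref{e:clique}, removing one vertex of $U_j$ from $W_j\cup U_j$ leaves a
cover. So $\tau(H)\leq t$. Suppose that $T$ is a cover with $|T|<t$.

\medskip
\emph{Step (1): the sizes of $T\cap V$ and $T\cap Y$.} Let $|T\cap V|=zN$, and
let $k_g=|g\cap T|$ for $g\in G$. By linearity and
Lemma~\ref{L:design}(\textbf{ii}),
\[
\sum_gk_g\leq z\omega N^2,\qquad r|G|\geq(1-\eta)\omega N^2,\qquad
\sum_gk_g(k_g-1)\geq(z^2-\eta)N^2.
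\]
Summing \eqref{e:quad} over $G$ and using $r\omega=1+\omega$, we get
$(1-z)(z-\omega)\geq-2\eta$. As $\omega\leq1/2$, this forces
$z\geq\omega-4\eta\geq\omega-\sigma$. Hence
\begin{equation}\label{e:TY}
|T\cap Y|<y_0+2\sigma N.
\end{equation}
Because of the edges (B), the family $\cF=\{S:Y_S\not\subseteq T\}$ is
$1$-intersecting. By Proposition~\ref{P:ekr},
$|T\cap Y|\geq|Y|-Q\mu(\cF)\geq y_0$. Hence
\begin{equation}\label{e:TV}
|T\cap V|<(\omega+\sigma)N.
\end{equation}

\medskip
\emph{Step (2): $T$ contains most of some $V_j$.} Let $\kappa=1/(40r)$, and let
$\cO\subseteq\cF$ consist of the sets $S$ with $|T\cap Y_S|\leq\kappa|Y_S|$.
Suppose that no two distinct members of $\cO$ share exactly one element. Then
$\cO$ is $2$-intersecting or consists of a single one-element set. In both cases
$\mu(\cO)\leq1/16$, since $K\geq6$. Consequently
\[
|Y\setminus T|\leq Q\big((1-\kappa)\mu(\cF)+\kappa\mu(\cO)\big)
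\leq\frac Q4-\frac{3\kappa Q}{16}<\frac Q4-2\sigma N,
\]
contrary to \eqref{e:TY}. So there are distinct $S,S'\in\cO$ with
$S\cap S'=\{j\}$ for some $j$. For each $w\in V_j\setminus T$, the edge (C)
belonging to $S,S'$ and $w$ meets $T$ in $Y_S\cup Y_{S'}$. The bound on the
number of occurrences gives
\[
|V_j\setminus T|\leq10\kappa N=N/(4r).
\]

\medskip
\emph{Step (3): $T$ contains all of $V_j$.} By Step (2) and \eqref{e:TV}, the
set $T$ has fewer than $\sigma N+N/(4r)<N/(3r)$ vertices in $V\setminus V_j$.
Suppose that $w\in V_j\setminus T$. By parts (\textbf{ii}) and (\textbf{iii}) of
Lemma~\ref{L:design}, at least $(1-\eta)\omega N/3\geq N/(3r)$ edges of $G$ meet
$V_j$ exactly in $w$. They meet $T$ in distinct vertices of $V\setminus V_j$,
which is impossible.

\medskip
\emph{Step (4): the final count.} Let $a=|U_j\setminus T|$. By Step (3) and
\eqref{e:TV} we have $a\geq1$. Fix $v\in U_j\setminus T$. By \eqref{e:clique},
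$v$ is joined to the other vertices of $U_j\setminus T$ by $a-1$ distinct edges
missing $W_j$. Picking a vertex of $T$ in each, we obtain $a-1$ distinct
vertices of $T$ outside $W_j\cup U_j$. At most $\eta N\leq b$ of them lie in
$Y$, because those come from edges (A) through $v$.

If $\cF$ is the star at $j$, then $W_j\subseteq T$, and so
$|T|\geq|W_j|+(|U_j|-a)+(a-1)=t$.

Otherwise $\cF$ is not a star at all, since it contains $S$ and $S'$. By
Proposition~\ref{P:ekr} we have $\mu(\cF)<1/4$, and hence
$\mu(\cF)\leq1/4-4^{-K}$. Thus $|T\cap Y|\geq y_0+b$, while
$|T\cap V|\geq\omega N+(\sigma N-a)+(a-1-b)$. Again $|T|\geq t$, a
contradiction.
\end{proof}

\begin{tm}\label{T:lower}
For every fixed $r\geq3$ we have $f_r(t)\geq(1-1/r-o(1))\,t^2$.
\end{tm}

\begin{proof}
Take $H$ and $t$ as above, and let $H'\subseteq H$ be a minimal family of edges
with covering number $t$. It is $\tau$-critical, linear and of rank at most $r$.

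Suppose that an edge $e$ contains two vertices $u,v$ of some $U_j$. By
\eqref{e:clique} and linearity, the set $(W_j\cup U_j)\setminus\{u,v\}$ meets
all other edges of $H$, and it has size $t-1$. So $e\in H'$.

Since $V$ is balanced, exactly $(1-\sigma^2)^KN^2$ ordered pairs in $V^2$ lie in
no $U_j$. At most $\eta N^2$ ordered pairs are non-adjacent in $G$. By
\eqref{e:param}, $H'$ therefore contains at least $(1-2\sigma)N^2/(r(r-1))$
edges of $G$. On the other hand,
$t\leq(\omega+\sigma)N+Q\leq(\omega+501r\sigma)N$ for large $N$. The function
$f_r$ is increasing and the ratios of consecutive values of $N$ tend to $1$, so
\begin{equation}\label{e:ratio}
\liminf_{t\to\infty}\frac{f_r(t)}{t^2}\geq
\frac{1-2\sigma}{r(r-1)(\omega+501r\sigma)^2}.
\end{equation}
As $\sigma\to0$, the right side tends to $1/(r(r-1)\omega^2)=1-1/r$.
\end{proof}

Theorems~\ref{T:upper} and~\ref{T:lower} together give the asymptotic formula.

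\begin{coro}\label{C:main}
For every fixed $r\geq10^8$ we have $f_r(t)=(1-1/r+o(1))\,t^2$.
\end{coro}

\section{Linear set pair systems}\label{S:sps}

A \emph{cross intersecting set pair system} of size $m\geq2$ consists of finite
sets $A_1,\dots,A_m$ and $B_1,\dots,B_m$ such that $A_i\cap B_j$ is empty
exactly when $i=j$. Let $m(r,n)$ be the largest size of such a system with
$|A_i|\leq r$, $|B_i|\leq n$, and $|A_i\cap A_j|\leq1$ for $i\neq j$. In
\cite{FGK} this number is written $m(r,n,\{0,1\},*,*)$, and it is shown there
that $m(n,n)/n^2$ tends to $1$.

\begin{tm}\label{T:sps}
For every fixed $r\geq3$, as $n\to\infty$,
\[
\Big(1-\frac1r-o(1)\Big)n^2\leq m(r,n)\leq\Big(1-\frac1r+\frac{20}{r^2}\Big)(n+1)^2.
\]
If $r\geq10^8$, then $m(r,n)\leq(1-1/r)(n+1)^2$ for all $n\geq1$, and so
$m(r,n)/n^2$ tends to $1-1/r$.
\end{tm}

\begin{proof}
The families $\{A_i\}$ that occur are exactly the $(n+1)$-separated linear
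hypergraphs of rank at most $r$ with at least two edges. The upper bounds are
therefore Proposition~\ref{P:general} and Theorem~\ref{T:upper}. The lower bound
follows from $m(r,n)\geq f_r(n+1)$ and Theorem~\ref{T:lower}.
\end{proof}

As usual, a bound for critical hypergraphs can be restated as a Helly-type
theorem.

\begin{coro}
Let $r\geq10^8$ and $t\geq2$, and let $H$ be a linear hypergraph of rank at most
$r$. If every family of at most $(1-1/r)t^2$ edges of $H$ can be covered by
$t-1$ vertices, then so can $H$. The factor $1-1/r$ cannot be replaced by a
smaller constant.
\end{coro}

\begin{proof}
If $\tau(H)\geq t$, a minimal subfamily with covering number at least $t$ is
$\tau$-critical with covering number $t$. By Theorem~\ref{T:upper} it has at
most $(1-1/r)t^2$ edges, contrary to the hypothesis. The hypergraphs of
Theorem~\ref{T:lower} show that the factor is sharp.
\end{proof}

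\begin{rema}
Theorem~\ref{T:upper} is uniform in $r$ and $t$, so it also applies when the
rank grows with $t$. A $\tau$-critical linear hypergraph with covering number
$t\geq2$ and $t^2-D$ edges, where $D<10^{-8}t^2$, must have an edge of size at
least $t^2/D$.
\end{rema}

Our last example makes the parameters explicit for triple systems.

\begin{ex}
Let $r=3$, so $\omega=1/2$. The words $111$, ${*}11$, $110$, ${*}{*}0$, ${*}10$
and $100$ of Lemma~\ref{L:dist} have total probabilities
\[
\tfrac14-3\sigma^2,\quad 6\sigma^2,\quad 3\sigma^2,\quad 3\sigma^2,\quad
3\sigma-12\sigma^2,\quad \tfrac34-3\sigma+3\sigma^2.
\]
At $\sigma=0$ only $111$ and $100$ remain. These describe the two ways in which
a line meets a hyperplane of $PG(n,2)$, as in Example~\ref{ex:pg}. The value
$\sigma=10^{-5}$ satisfies all our requirements, and for it the right side of
\eqref{e:ratio} exceeds $0.62$. So for all large $t$ there is a $\tau$-critical
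linear triple system with covering number $t$ and more than
$0.62\,t^2>\binom{t+1}{2}$ edges. Letting $\sigma\to0$ raises the constant to
$2/3$. Whether $2/3$ is best possible remains open.
\end{ex}

\end{document}
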